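\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}_\delta}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\asind}{asind}

\title{A short proof of the index theorem for asymptotically flat Fredholm bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hunger proved that the indices of an asymptotically flat Fredholm bundle are obtained, up to finitely many terms, by pairing
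  the Mishchenko bundle with the asymptotic index of the associated asymptotic Fredholm representation.

  We give a short proof of this theorem. It rests on a single isometric embedding of each bundle into a trivial one. The range
  projection of this embedding represents the index, and its entries are close to transport operators along loops. The same
  embedding yields the applications to the Strong Novikov Conjecture and to Dadarlat's index theorem, without any use of D-theory.
\end{abstract}

\section{Introduction}

Flat and almost flat bundles have long been used to attack Novikov's conjecture on higher signatures. Mishchenko \cite{Mis74}
worked with flat bundles of infinite rank which carry fiberwise Fredholm operators. Connes, Gromov, and Moscovici \cite{CGM90}
kept the rank finite and weakened flatness to small curvature. Hanke and Schick \cite{HS06,Han12} showed that a K-homology class
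survives the assembly map if it is detected by arbitrarily flat bundles of finitely generated projective modules, and Dadarlat
\cite{Dad12} computed the pairing with a single such bundle from its almost representation.

Hunger \cite{Hun25} joined these two lines of work. Let $(E_n,F_n)_{n\in\N}$ be a sequence of increasingly flat Hilbert
$B$-module bundles with Fredholm operators over a finite connected complex $X$ with fundamental group $G$. Transport along loops
defines an asymptotic Fredholm representation of $G$, to which Hunger assigns a class $\asind\in D(\Sigma C^*G,B)$ in Thomsen's
D-theory. His main theorem \cite[Theorem~8.1]{Hun25} says that the product of this class with the Mishchenko bundle is the
sequence $(\ind F_n)_{n\in\N}$, taken modulo finitely supported sequences. We will reprove it, in the same generality, as
Theorem~\ref{thm:main}.

The argument is as follows. Let $T$ be an odd self-adjoint unitary on the standard graded Hilbert $B$-module $\cH$, and let $Q$ be
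the algebra of even operators which commute with $T$ modulo compact operators. By an Eilenberg swindle, the corner embedding
$\iota\colon B\to Q$ is an equivalence, so we may check the theorem after applying $\iota$. This turns $\asind$ into the class of
the transport homomorphism itself. It also turns the index of a bundle $(E,F)$ into the class of the projection $\theta\theta^*$,
where $\theta\colon E\to X\times\cH^r$ is \emph{any} even isometry with $T\theta-\theta F$ fiberwise compact
(Proposition~\ref{prop:index}). We use this freedom to choose $\theta$ so that $\theta\theta^*$ is visibly close to the image of
the Mishchenko projection. The two sides of the theorem then have the same representative.

The only earlier proof known to us is Hunger's. It constructs a second index map from special models of KK-theory and identifies
it with the usual one \cite[Section~3]{Hun25}. It then brings the Kasparov module of the bundle into a normal form
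\cite[Theorem~4.6]{Hun25}, a step whose details are in the dissertation \cite{HunD}. It further uses a transport estimate from
\cite{Hun19}, invariance under asymptotic equivalence and change of presentation, a change of trivializations along a maximal
tree, and a comparison of splitting maps in K-theory and D-theory. Here the first two steps are replaced by
Proposition~\ref{prop:index}, the estimate has a four-line proof, and the other steps do not occur. Besides textbook facts, we
quote only the basic properties of D-theory and E-theory which are needed to formulate the theorem. They are listed in
Section~\ref{sec:asind}.

Several ideas are borrowed. The use of $Q$ in this problem and the comparison with the Mishchenko projection come from
\cite{Hun25}; for such comparisons in finite rank see \cite{CD18,Kub22}. The algebra $Q$ underlies Cuntz's picture of KK-theory
\cite{Cun83}, and Proposition~\ref{prop:index} is a version for bundles of the description of essential codimension as a Fredholm
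index \cite{BDF73,Lee13}. The swindle is classical. The passage to a product of C*-algebras modulo their sum, which we use in
Section~\ref{sec:appl} to recover Hunger's two applications, is the method of Hanke and Schick.

\section{Almost flat Fredholm bundles}

Throughout, $B$ is a unital C*-algebra and $X$ is a finite connected simplicial complex with vertices $v_1,\ldots,v_m$. We denote
the barycentric coordinates by $\lambda_j$ and the open stars by $S_j=\{\lambda_j>0\}$, and we put $G=\pi_1(X;v_1)$. Hilbert
modules are countably generated and operators are adjointable. Transition functions and bundle morphisms are norm continuous in
local trivializations. We write $a\equiv b$ if $a-b$ is compact, fiberwise in the case of bundles. For an odd self-adjoint operator
$F$ on a graded Hilbert module, $Q_F$ is the unital C*-algebra of even operators $a$ with $aF\equiv Fa$.

\begin{dfn}[\cite{Hun25}]\label{dfn:bundle}
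  An \emph{$\epsilon$-flat Fredholm bundle} $(E,F)$ is a graded Hilbert $B$-module bundle $E\to X$ with fiber $W$, equipped with
  even unitary trivializations $\phi_j(x)\colon W\to E_x$, $x\in S_j$, and an odd self-adjoint bundle morphism $F$, such that:
  \begin{enumerate}
    \item the image of each transition function $\psi_{jk}=\phi_j^*\phi_k$ has diameter at most $\epsilon$;
    \item the operator $\hat F=\phi_1(v_1)^*F\phi_1(v_1)$ satisfies $\hat F^2\equiv1$, and $\phi_j(x)^*F\phi_j(x)\equiv\hat F$ for
      all $j$ and all $x\in S_j$.
  \end{enumerate}
  A sequence $(E_n,F_n)_{n\in\N}$ of $\epsilon_n$-flat Fredholm bundles over the same algebra $B$ is \emph{asymptotically flat} if
  $\epsilon_n\to0$.
\end{dfn}

By the second condition, the transition functions take values in $Q_{\hat F}$. If $v_j$ and $v_k$ lie in a common simplex, we put
$u_{jk}=\psi_{jk}(\frac12(v_j+v_k))$. The \emph{transport} along a simplicial path $\Gamma=(v_{j_0},\ldots,v_{j_r})$ is the unitary
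\[
  t_\Gamma=u_{j_rj_{r-1}}\cdots u_{j_1j_0}\in Q_{\hat F}.
\]
We write $\bar\Gamma$ for the reversed path and $\Gamma'*\Gamma$ for $\Gamma$ followed by $\Gamma'$, and we multiply in $G$ in the
same order. Thus $t_{\bar\Gamma}=t_\Gamma^*$ and $t_{\Gamma'*\Gamma}=t_{\Gamma'}t_\Gamma$.

\begin{lem}\label{lem:transport}
  If two simplicial loops $\Gamma,\Gamma'$ at $v_1$ represent the same element of $G$, then there is a number $N$ such that
  $\|t_\Gamma-t_{\Gamma'}\|\leq3N\epsilon$ for every $\epsilon$-flat Fredholm bundle.
\end{lem}
\begin{proof}
  Since $G$ is the edge-path group of $X$ \cite[Section~3.6]{Spa66}, the loops are related, up to repetitions of vertices, by
  finitely many exchanges of $(v_l,v_k,v_j)$ and $(v_l,v_j)$, where the three vertices lie in a simplex. Evaluating
  $\psi_{jk}\psi_{kl}=\psi_{jl}$ at an interior point of that simplex gives $\|u_{jk}u_{kl}-u_{jl}\|\leq3\epsilon$. Let $N$ be the
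  number of exchanges.
\end{proof}

Now let $(E_n,F_n)_{n\in\N}$ be asymptotically flat, with fibers $W_n$ and transports $t_{n,\Gamma}$. Choose a finite presentation
$G=\langle L\mid R\rangle$ and simplicial loops $\Gamma_g$ representing the $g\in L$, and define unitary representations $\rho_n$
of the free group $\Fr(L)$ by $\rho_n(g)=t_{n,\Gamma_g}$. By the lemma, $\|\rho_n(r)-1\|\to0$ for $r\in R$. The sequence
$(W_n,\rho_n,\hat F_n)_{n\in\N}$ is the \emph{associated asymptotic Fredholm representation}.

\section{The generalized Fredholm index}\label{sec:index}

Let $A$ be a unital C*-algebra, and let $F$ be an odd self-adjoint operator with $F^2\equiv1$ on a graded Hilbert $A$-module $M$.
The component $M^{(0)}\to M^{(1)}$ of $F$ has a generalized Fredholm index $\ind(M,F)\in K_0(A)$; see \cite[Chapter~17]{Weg93} or
\cite[Section~17.5]{Bla98}. We need only that it is additive, that it is invariant under even unitaries and compact perturbations,
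and that $\ind(eA^r\oplus0,0)=[e]$ for projections $e\in M_r(A)$. For a bundle $(E,F)$, the class $\ind F\in K_0(C(X)\otimes B)$
is the index of $F$ on the module of continuous sections of $E$.

Let $H=\ell^2(\N,B)$. We denote its algebra of operators by $\cL$ and identify the compact ones with $B\otimes\cK$. Let
$\cH=H\oplus H$ have the obvious grading, fix an odd self-adjoint unitary
$T=\left(\begin{smallmatrix}0&T_0^*\\T_0&0\end{smallmatrix}\right)$ on $\cH$, and put
\[
  Q=Q_T=\{a\oplus b:a,b\in\cL,\ T_0aT_0^*\equiv b\}.
\]
There is an exact sequence
\begin{equation}\label{eq:sequence}
  0\longrightarrow B\otimes\cK\xrightarrow{\ a\mapsto a\oplus0\ }Q\xrightarrow{\ \pi\ }\cL\longrightarrow0,
  \qquad\pi(a\oplus b)=b,
\end{equation}
which is split by $s(b)=T_0^*bT_0\oplus b$. Define $\iota\colon B\to Q$ by $\iota(b)=(b\otimes e_{11})\oplus0$. We write $\iota_*$
for the maps induced by $\iota$ and by $\id_{C(X)}\otimes\iota$.

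\begin{lem}\label{lem:swindle}
  The map $\iota_*\colon K_*(C(X)\otimes B)\to K_*(C(X)\otimes Q)$ is an isomorphism.
\end{lem}
\begin{proof}
  Identify $H$ with $H\oplus H\oplus\cdots$ and define $\nu\colon\cL\to\cL$ by $\nu(a)=a\oplus a\oplus\cdots$. There is a unitary
  $w\colon H\oplus H\to H$ with
  \begin{equation}\label{eq:swindle}
    w(a\oplus\nu(a))w^*=\nu(a)\qquad\text{for all }a\in\cL.
  \end{equation}
  Hence $\id+\nu_*=\nu_*$ on $K_*(C(X)\otimes\cL)$, and this group is zero. Now tensor \eqref{eq:sequence} with $C(X)$ and use
  exactness and stability of K-theory.
\end{proof}

The inverse of $\iota_*$ computes indices. In what follows, $T$ acts diagonally on $\cH^r$.

\begin{prop}\label{prop:index}
  Let $E\to X$ be a graded Hilbert $B$-module bundle with an odd self-adjoint morphism $F$ such that $F^2\equiv1$. Let
  $\theta\colon E\to X\times\cH^r$ be an even bundle morphism with $\theta^*\theta=1$ and $T\theta\equiv\theta F$. Then
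  $\theta\theta^*$ is a projection in $M_r(C(X)\otimes Q)$, and
  \[
    [\theta\theta^*]=\iota_*\ind F.
  \]
\end{prop}
\begin{proof}
  Recall that a norm continuous family of operators on $\cH^r$ is compact on the Hilbert $C(X)\otimes B$-module $C(X;\cH^r)$ if and
  only if it is pointwise compact. A projection $P\in M_r(C(X)\otimes Q)$ therefore has an index
  \[
    \tau(P)=\ind\bigl(P\,C(X;\cH^r),\,PTP\bigr)\in K_0(C(X)\otimes B).
  \]
  If $P=y^*y$ and $P'=yy^*$ for a matrix $y$ over $C(X)\otimes Q$, then $y$ is an even unitary between the ranges, and
  $y(PTP)y^*\equiv P'TP'$. Thus $\tau(P)=\tau(P')$. Since $\tau$ is additive, it defines a homomorphism on $K_0(C(X)\otimes Q)$.
  For a projection $e\in M_r(C(X)\otimes B)$, the range of $\iota(e)$ is $e(C(X)\otimes B)^r$, placed in even degree. Hence
  $\tau\iota_*=\id$. Since $\iota_*$ is surjective, also $\iota_*\tau=\id$.

  Now let $P=\theta\theta^*$. We have $TP\equiv\theta F\theta^*\equiv PT$, so $P\in M_r(C(X)\otimes Q)$. The map $\theta$ identifies
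  the sections of $E$ with $P\,C(X;\cH^r)$, and it carries $F$ to $\theta F\theta^*\equiv PTP$. Therefore $\ind F=\tau(P)$, and
  $\iota_*\ind F=[P]$.
\end{proof}

\section{D-theory and the asymptotic index}\label{sec:asind}

We next recall the objects which appear in the statement of the theorem. Put $\Sigma=C_0(\R)$, $\Sigma A=\Sigma\otimes A$, and
$\cA C=C_b(\N,C)/C_0(\N,C)$. Thomsen's group $D(A,C)$ consists of the asymptotic homotopy classes of *-homomorphisms
$\Sigma A\otimes\cK\to\cA(\Sigma^2C\otimes\cK)$. In particular, a *-homomorphism $f\colon A\to\cA C$ has a class
$[f]\in D(\Sigma A,C)$, represented by $\Sigma^2f\otimes\id_\cK$. We use the following facts about these groups and the E-theory
groups \cite{CH90,GHT00,Tho03,Hun20}.\footnote{As in \cite{Hun25}, for non-separable algebras the groups and products are defined
by restricting to separable subalgebras of the first variable \cite[Section~3.7]{HunD}.}

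\begin{itemize}
  \item The groups are stable, and addition is given by block sum. There are bilinear associative composition products $\bullet$.
    A *-homomorphism $f$ has a class $\kappa(f)$ in E-theory, and the product with $\kappa(f)$, on either side, is composition
    with $f$. The operation $\id_{C(X)}\otimes-$ is defined on representatives, so it commutes with such compositions.
  \item For unital $C$, the identification $\Phi\colon K_0(C)\to E(\C,C)$ sends the class of a projection $p$ to
    $\kappa(z\mapsto zp)$. Similarly, there is a natural homomorphism
    \[
      \Psi\colon\prod_{n\in\N}K_0(C)\to D(\Sigma,C),\qquad
      \Psi\bigl(([p_n])_{n\in\N}\bigr)=\bigl[z\mapsto[n\mapsto zp_n]\bigr].
    \]
    It identifies $D(\Sigma,C)$ with $\prod K_0(C)/\bigoplus K_0(C)$ \cite[Theorem~3.3]{Hun20}. We need this identification only
    to phrase the theorem.
  \item Since E-theory is split exact, \eqref{eq:sequence} determines a class $\sigma\in E(Q,B\otimes\cK)\cong E(Q,B)$ with
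    \begin{equation}\label{eq:sigma}
      \sigma\bullet\kappa(\iota)=\kappa(\id_B),\qquad\kappa(\iota)\bullet\sigma+\kappa(s\pi)=\kappa(\id_Q).
    \end{equation}
\end{itemize}

To define the asymptotic index, one moves all fibers into $\cH$. Let $(E_n,F_n)_{n\in\N}$ be asymptotically flat. By Kasparov's
stabilization theorem there are even unitaries $U_n\colon W_n\oplus\cH\to\cH$ and
\[
  V\colon(\cH\oplus\cH^{\mathrm{op}})\oplus(\cH^{\mathrm{op}}\oplus\cH)\to\cH,
\]
where $\cH^{\mathrm{op}}$ is $\cH$ with the opposite grading. We take $T$ to be the operator which corresponds under $V$ to the
interchange of the two brackets. Let $c_n$ be obtained by applying $x\mapsto\max(-1,\min(x,1))$ to $\hat F_n$, let
$d_n=(1-c_n^2)^{1/2}$, and define an even isometry $J_n\colon W_n\to\cH$ by
\[
  J_n\xi=\tfrac1{\sqrt2}V\bigl(U_n\xi,\,0,\,U_nc_n\xi,\,U_nd_n\xi\bigr).
\]
Since $\hat F_n^2\equiv1$, we have $c_n\equiv\hat F_n$ and $d_n\equiv0$. Consequently
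\begin{equation}\label{eq:J}
  TJ_n\equiv J_n\hat F_n.
\end{equation}
Nothing else about these even isometries will be used. By \eqref{eq:J} and its adjoint, $a\mapsto J_naJ_n^*$ embeds $Q_{\hat F_n}$
into $Q$. By Lemma~\ref{lem:transport}, the formula
\begin{equation}\label{eq:rho}
  \rho([\Gamma])=[n\mapsto J_nt_{n,\Gamma}J_n^*],\qquad\Gamma\text{ any simplicial loop at }v_1,
\end{equation}
defines a unitary representation of $G$ in the corner of $\cA Q$ given by $[n\mapsto J_nJ_n^*]$. It extends to a *-homomorphism
$\rho\colon C^*G\to\cA Q$ on the maximal group C*-algebra. On the generators $g\in L$ we have
$\rho(g)=[n\mapsto J_n\rho_n(g)J_n^*]$, so $\rho$ is the homomorphism of \cite[Section~7]{Hun25}.\footnote{In the notation used
there, $J_n$ is the restriction of $VU(F_n')$ to the copy $U_nW_n$ of $W_n$ in the first summand, and
$\tilde\rho_n=J_n\rho_nJ_n^*$. This restriction does not depend on how $\hat F_n$ is extended to $W_n\oplus\cH$.}

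\begin{dfn}[\cite{Hun25}]
  The \emph{asymptotic index} of $(W_n,\rho_n,\hat F_n)_{n\in\N}$ is
  \[
    \asind=\sigma\bullet[\rho]\in D(\Sigma C^*G,B).
  \]
\end{dfn}

\begin{lem}\label{lem:asind}
  We have $\iota_*\asind=[\rho]$, and $\iota_*\colon D(\Sigma,C(X)\otimes B)\to D(\Sigma,C(X)\otimes Q)$ is injective.
\end{lem}
\begin{proof}
  By \eqref{eq:swindle}, the *-homomorphisms $\id_\cL\oplus\nu$ and $\nu\oplus0$ are conjugate by a partial isometry in
  $M_2(\cL)$, hence homotopic after stabilization. Thus $\kappa(\id_\cL)=0$, and $\kappa(s\pi)=0$ because $s\pi$ factors through
  $\cL$. The second equation in \eqref{eq:sigma} now gives the first claim. By the first equation, the product with
  $\id_{C(X)}\otimes\sigma$ is a left inverse of $\iota_*$.
\end{proof}

\section{The index of an asymptotically flat Fredholm bundle}

Let $M_X=(C^*G\times\tilde X)/G$ be the Mishchenko bundle, where $\tilde X$ is the universal cover. Choose simplicial paths
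$\gamma_j$ from $v_1$ to $v_j$. Whenever $v_j$ and $v_k$ lie in a common simplex, put
\[
  \Gamma_{jk}=\bar\gamma_j*(v_k,v_j)*\gamma_k.
\]
The paths $\gamma_j$ determine lifts of the stars $S_j$ to $\tilde X$, and hence trivializations of $M_X$ whose transition
functions are the constants $[\Gamma_{jk}]\in G$. Multiplying the inverse trivializations by $\sqrt{\lambda_j}$ embeds $M_X$
isometrically in $X\times(C^*G)^m$, with range projection
\[
  P_X=\Bigl(\sqrt{\lambda_j\lambda_k}\,[\Gamma_{jk}]\Bigr)_{j,k}\in M_m(C(X)\otimes C^*G).
\]
Here and below, entries with $\lambda_j\lambda_k=0$ are zero. Thus $[M_X]=[P_X]$. The same kind of embedding works for Fredholm
bundles.

\begin{lem}\label{lem:projection}
  Let $(E,F)$ be an $\epsilon$-flat Fredholm bundle, and let $J\colon W\to\cH$ be an even isometry with $TJ\equiv J\hat F$. Then
  $\iota_*\ind F$ is the class of a projection $P_E\in M_m(C(X)\otimes Q)$ whose entries satisfy
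  \[
    \bigl\|(P_E)_{jk}-\sqrt{\lambda_j\lambda_k}\,Jt_{\Gamma_{jk}}J^*\bigr\|\leq\epsilon.
  \]
\end{lem}
\begin{proof}
  Define $\theta\colon E\to X\times\cH^m$ by
  \[
    \theta=\bigl(\sqrt{\lambda_j}\,Jt_{\gamma_j}^*\phi_j^*\bigr)_{j=1,\ldots,m},
  \]
  where the $j$th component is extended by zero outside $S_j$. This is an even bundle morphism with
  $\theta^*\theta=\sum_j\lambda_j=1$. Since $\phi_j^*F\equiv\hat F\phi_j^*$, $t_{\gamma_j}^*\hat F\equiv\hat Ft_{\gamma_j}^*$, and
  $J\hat F\equiv TJ$, we have $\theta F\equiv T\theta$. By Proposition~\ref{prop:index}, $P_E=\theta\theta^*$ represents
  $\iota_*\ind F$. Its entries are $\sqrt{\lambda_j\lambda_k}\,Jt_{\gamma_j}^*\psi_{jk}t_{\gamma_k}J^*$. The estimate follows from
  $t_{\Gamma_{jk}}=t_{\gamma_j}^*u_{jk}t_{\gamma_k}$ and $\|\psi_{jk}(x)-u_{jk}\|\leq\epsilon$.
\end{proof}

\begin{thm}[{Hunger \cite[Theorem~8.1]{Hun25}}]\label{thm:main}
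  Let $(E_n,F_n)_{n\in\N}$ be an asymptotically flat Fredholm bundle over a finite connected simplicial complex $X$, with unital
  coefficient algebra $B$. Let $\asind$ be the asymptotic index of the associated asymptotic Fredholm representation, for any
  choice of presentation and loops. Then
  \[
    (\id_{C(X)}\otimes\asind)\bullet\Sigma\Phi[M_X]=\Psi\bigl((\ind F_n)_{n\in\N}\bigr)\in D(\Sigma,C(X)\otimes B).
  \]
  That is, the left hand side corresponds to the class of $(\ind F_n)_{n\in\N}$ in the quotient
  $\prod K_0(C(X)\otimes B)/\bigoplus K_0(C(X)\otimes B)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:asind} it suffices to compare the two sides after applying $\iota_*$, and the left hand side then becomes
  $(\id_{C(X)}\otimes[\rho])\bullet\Sigma\Phi[P_X]$. Since $\Phi[P_X]$ is the class of the *-homomorphism $z\mapsto zP_X$, this
  product is the class of
  \[
    \C\to\cA\bigl(M_m(C(X)\otimes Q)\bigr),\qquad 1\mapsto(\id\otimes\rho)(P_X).
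  \]
  Apply Lemma~\ref{lem:projection} to $E_n$ and $J_n$. By naturality of $\Psi$, the right hand side becomes
  $\Psi(([P_{E_n}])_{n\in\N})$, which is the class of $1\mapsto[n\mapsto P_{E_n}]$. Finally, \eqref{eq:rho} and the estimate of
  Lemma~\ref{lem:projection} give
  \[
    (\id\otimes\rho)(P_X)=\Bigl[n\mapsto\bigl(\sqrt{\lambda_j\lambda_k}\,J_nt_{n,\Gamma_{jk}}J_n^*\bigr)_{j,k}\Bigr]
    =[n\mapsto P_{E_n}],
  \]
  because $\epsilon_n\to0$.
\end{proof}

\section{The Strong Novikov Conjecture and Dadarlat's index theorem}\label{sec:appl}

We close by showing that the two applications in \cite{Hun25} also follow from Lemma~\ref{lem:projection}, without passing through
D-theory. A class $\eta\in K_*(X)$ defines a pairing $\langle\eta,-\rangle\colon K_0(C(X)\otimes C)\to K_*(C)$ which is natural in
the C*-algebra $C$. The assembly map is given by $\mu_X(\eta)=\langle\eta,[M_X]\rangle\in K_*(C^*G)$.

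Let $(E_n,F_n)$ be $\epsilon_n$-flat Fredholm bundles with $\epsilon_n\to0$, where the coefficient algebras $B_n$ may now vary.
Form $Q_n$ and $J_n$ as before, and put $\Pi=\prod_nQ_n$ and $I=\bigoplus_nQ_n$. Formula \eqref{eq:rho} defines
$\rho\colon C^*G\to\Pi/I$.

\begin{lem}\label{lem:lift}
  If $y\in K_*(\Pi)$ is a lift of $\rho_*\mu_X(\eta)\in K_*(\Pi/I)$, then its component $y_n\in K_*(Q_n)$ equals
  $\iota_*\langle\eta,\ind F_n\rangle$ for all sufficiently large $n$.
\end{lem}
\begin{proof}
  The matrix with entries $\sqrt{\lambda_j\lambda_k}\otimes(J_nt_{n,\Gamma_{jk}}J_n^*)_{n\in\N}$ lies in $M_m(C(X)\otimes\Pi)$ and
  lifts $(\id\otimes\rho)(P_X)$. By Lemma~\ref{lem:projection}, it differs from $P=(P_{E_n})_{n\in\N}$ by an element of
  $M_m(C(X)\otimes I)$. So $P$ is a projection in $M_m(C(X)\otimes\Pi)$ which lifts $(\id\otimes\rho)(P_X)$. By naturality,
  $\langle\eta,[P]\rangle$ is a lift of $\rho_*\mu_X(\eta)$ with components $\iota_*\langle\eta,\ind F_n\rangle$. Any other lift
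  differs from it by the image of an element of $K_*(I)=\bigoplus_nK_*(Q_n)$.
\end{proof}

\begin{thm}[{\cite[Theorem~9.2]{Hun25}}]
  Let $\eta\in K_*(X)$. If for every $\epsilon>0$ some $\epsilon$-flat Fredholm bundle $(E,F)$, over some unital C*-algebra,
  satisfies $\langle\eta,\ind F\rangle\neq0$, then $\mu_X(\eta)\neq0$.
\end{thm}
\begin{proof}
  Choose such bundles with $\epsilon_n\to0$. If $\mu_X(\eta)=0$, we may take $y=0$ in Lemma~\ref{lem:lift}. This is impossible,
  since $\iota_*$ is injective by Lemma~\ref{lem:swindle} for a point.
\end{proof}

For the second application, fix a simplicial loop $\Gamma_g$ representing each $g\in G$, for instance by means of a set-theoretic
section $G\to\Fr(L)$. For an almost flat Fredholm bundle $(E,F)$, the map $g\mapsto t_{\Gamma_g}$ extends to a linear contraction
$t\colon\ell^1(G)\to Q_{\hat F}$, which we apply to matrices entrywise. Let $p\in M_k(\ell^1(G))$ be a projection, and put
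$a=\frac12(t(p)+t(p)^*)$. If $\|a^2-a\|<\frac14$, let $p_E\in M_k(Q_{\hat F})$ be the spectral projection of $a$ for
$(\frac12,\infty)$, and define
\[
  \ind_p\hat F=\ind(p_EW^k,\,p_E\hat Fp_E)\in K_0(B).
\]

\begin{thm}[{\cite[Theorem~10.3]{Hun25}}]
  Let $\eta\in K_0(X)$, and let $p,q\in M_k(\ell^1(G))$ be projections with $\mu_X(\eta)=[p]-[q]$ in $K_0(C^*G)$; this holds if
  $[p]-[q]$ is the image of $\eta$ under Lafforgue's $\ell^1$-assembly map \cite{Laf02}. Then there is $\epsilon>0$ such that for
  every $\epsilon$-flat Fredholm bundle $(E,F)$, over any unital C*-algebra, $p_E$ and $q_E$ are defined and
  \[
    \langle\eta,\ind F\rangle=\ind_p\hat F-\ind_q\hat F.
  \]
\end{thm}
\begin{proof}
  Otherwise there are counterexamples $(E_n,F_n)$ with $\epsilon_n\to0$. Let $t_n$ be their contractions. The bounded linear maps
  $x\mapsto[n\mapsto J_nt_n(x)J_n^*]$ and $\rho$ agree on $G$, hence on $\ell^1(G)$. Since $\rho(p)$ is a projection, $p_{E_n}$ is
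  defined for large $n$, and $\|p_{E_n}-t_n(p)\|\to0$. The same holds for $q$. After discarding finitely many $n$, the projections
  $(J_np_{E_n}J_n^*)_n$ and $(J_nq_{E_n}J_n^*)_n$ in $M_k(\Pi)$ therefore lift $\rho(p)$ and $\rho(q)$. For large $n$ we obtain
  \[
    \iota_*\langle\eta,\ind F_n\rangle=[J_np_{E_n}J_n^*]-[J_nq_{E_n}J_n^*]=\iota_*(\ind_p\hat F_n-\ind_q\hat F_n).
  \]
  The first equality is Lemma~\ref{lem:lift}. The second is Proposition~\ref{prop:index} over a point, applied to the restrictions
  of $J_n^{\oplus k}$ to the ranges of $p_{E_n}$ and $q_{E_n}$. As $\iota_*$ is injective, this is a contradiction.
\end{proof}

\end{document}
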